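\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title[Triangulation and algebraization]{Triangulation and algebraization\\ in Hensel minimal structures}
\author{Claude}
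\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the metric geometry of sets definable in a 1-h-minimal valued field of equicharacteristic zero. First, every such set is definably isometric to a complex of boxes described entirely in the sort $\RV$. This yields topological triangulation and Hardt triviality. Second, if $\RV$ carries no extra structure and the residue field is algebraically bounded, every definable set is carried onto a semialgebraic one by a definable risometry of the ambient space. Third, we prove a Hauptvermutung: over a class of fields which includes $\mathbb{C}((t))$, $\mathbb{R}((t))$ and $\mathbb{C}((t^{\mathbb{Q}}))$, two definable sets related by an arbitrary risometry are related by a definable one. This answers a question of Bradley-Williams and Halupczok.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a non-trivially valued field of equicharacteristic zero, with residue field $k$ and leading term sort $\RV$. It carries a 1-h-minimal structure in the sense of Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR}, in a language $\cL$. The word \emph{definable} allows parameters and \emph{0-definable} does not. \emph{Semialgebraic} means definable in the plain language of valued fields.

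Nowak \cite{Now} established a closedness theorem, \L{}ojasiewicz inequalities and an embedding theorem for such structures under the following assumption. It holds, for instance, in Henselian fields with analytic structure and in V-minimal fields.

\vspace{1ex}

{\bf Condition (*).} \emph{For every $m$, all definable subsets of $\RV^m$ are semialgebraic.}

\vspace{1ex}

These results belong to the point-set part of tame topology. The o-minimal theory goes on to say what definable sets look like. They can be triangulated, so they are homeomorphic to semialgebraic sets \cite{Dries}, and in the compact case the resulting polyhedron is unique \cite{Shi}. In this article we prove Hensel minimal counterparts of these three statements, each in a metric form.

We write the valuation multiplicatively and use the maximum norm on $K^n$. A \emph{coloring} is a definable map with values in some $\RV^m$. It may record, for example, finitely many definable subsets and the leading terms of finitely many definable functions. Following \cite{Hal}, a \emph{risometry} is a bijection $\varphi$ between subsets of $K^n$ such that
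$$ |(\varphi(x)-\varphi(x'))-(x-x')|<|x-x'| \quad\text{for all } x\neq x'. $$
In particular, a risometry is an isometry.

\vspace{1ex}

The plan is as follows. Section~2 recalls the results we use, chiefly the existence of t-stratifications. Section~3 treats finite families of almost parallel graphs, from which all our constructions are assembled.

In Section~4 we prove the triangulation theorem. An \emph{$\RV$-complex} consists of a definable set $R\subset\RV^m$, a definable finite-to-one map $p:R\to\RV^d$ and a definable ultrametric $\delta:R\times R\to|K|$. Its \emph{lift} is the ultrametric space
$$ \LL R=\{(y,\xi)\in K^d\times R:\ \rv(y)=p(\xi)\},\qquad
\mathrm{dist}\big((y,\xi),(y',\xi')\big)=\max\{|y-y'|,\delta(\xi,\xi')\}, $$
where $\rv$ is applied coordinatewise. The fibers of $\LL R\to R$ are called \emph{boxes}. They are products of open balls and copies of $\{0\}$, and take the place of open simplices.

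\begin{theorem}\label{tri}
Let $X\subset K^n$ be a 0-definable set of dimension at most $d\leq n$, and let $\chi$ be a 0-definable coloring of $X$. There exist a 0-definable $\RV$-complex $R$, with $p:R\to\RV^d$, and a 0-definable isometry of $X$ onto $\LL R$ under which $\chi$ becomes constant on every box.
\end{theorem}

No assumption on $\RV$ is made here. To realize the complex in an affine space we need \emph{finite choice in $\RV$}: for all $m$ and $s$, the subsets of $\RV^m$ with at most $s$ elements can be linearly ordered in a uniformly 0-definable way. This holds for ordered fields with a convex valuation ring. It can always be arranged by naming a linear order on $\RV$, which preserves 1-h-minimality.

\begin{theorem}\label{top}
Assume finite choice in $\RV$, and let $X$ and $\chi$ be as above. There are 0-definable sets $R_1,\dots,R_s\subset\RV^N$ and a 0-definable homeomorphism
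$$ X\longrightarrow\bigcup_{i=1}^s\ \{i\}\times\rv^{-1}(R_i)\ \subset\ K\times K^N $$
under which $\chi$ becomes constant on each set $\{i\}\times\rv^{-1}(\xi)$.
\end{theorem}

Section~5 contains applications: Hardt triviality with isometric fibers, monomialization of functions, and triangulation over local fields of large residue characteristic, including $\mathbb{F}_q((t))$.

In Section~6 we prove the algebraization theorem. The field $k$ is \emph{algebraically bounded} \cite{Dries-ab} if, in its elementary extensions as a pure field, model-theoretic and field-theoretic algebraic closure over $k$ agree. Algebraically closed, real closed, $p$-adically closed and pseudofinite fields have this property.

\begin{theorem}\label{alg}
Suppose that $k$ is algebraically bounded. Then condition (*) holds if and only if, for every $n$ and all definable functions $f_1,\dots,f_s:K^n\to K$, there are a definable risometry $\Phi$ of $K^n$ and semialgebraic functions $g_1,\dots,g_s$ such that
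$$ \rv(f_i(x))=\rv(g_i(\Phi(x)))\quad\text{for all } x\in K^n,\ i=1,\dots,s. $$
In particular, under (*), any finitely many definable subsets of $K^n$ are carried onto semialgebraic sets by one definable risometry of $K^n$.
\end{theorem}

For such residue fields, the structures studied in \cite{Now} therefore have exactly the metric and topological types of sets that occur in the plain language. This applies to subanalytic sets over $\mathbb{C}((t))$ or $\mathbb{R}((t))$, with arbitrary singularities.

Section~7 is devoted to uniqueness. Following Hrushovski--Kazhdan \cite{HK} and Stout--Vermeulen \cite{SV}, but allowing parameters from $K$, we call $K$ \emph{effective} if the following holds for every subset $A\supset K$ of an elementary extension: each element of $\RV$ algebraic over $A$ is the leading term of a field element algebraic over $A$. Plain Henselian fields with algebraically bounded residue field are effective (Lemma~\ref{eff}). So are power-bounded $T$-convex fields \cite{SV}.

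\begin{theorem}\label{haupt}
Suppose that $K$ is effective and that, for every $m$, each definable subgroup of $(k^m,+)$ is a vector subspace. Let $\chi,\chi'$ be colorings of $K^n$. Suppose that $\chi=\chi'\circ\varphi$ for an arbitrary risometry $\varphi$ over some spherically complete elementary extension of $K$, possibly $K$ itself. Then $\chi=\chi'\circ\psi$ for a definable risometry $\psi$ of $K^n$.
\end{theorem}

Definability of risometries was asked for by Bradley-Williams and Halupczok \cite[Question~3.2.8]{BH}. They note that even over $\mathbb{C}((t^{\mathbb{Q}}))$ it was unknown whether riso-triviality agrees with its definable version; Corollary~\ref{rtsp} settles this. Stout and Vermeulen \cite{SV} suggested that effectivity is the relevant hypothesis. Example~\ref{ex} shows that effectivity alone is not enough. Theorems~\ref{alg} and~\ref{haupt} together give the following.

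\begin{corollary}\label{class}
Suppose that (*) holds and that $k$ is algebraically closed or real closed. Then every definable subset of $K^n$ is carried by a definable risometry of $K^n$ onto a semialgebraic set, and this set is unique up to semialgebraic risometries of $K^n$.
\end{corollary}

We close with earlier work. Lifts of $\RV$-sets were introduced in \cite{HK}. There, and in \cite{SV} for 1-h-minimal fields, definable sets are related to lifts by definable bijections which need not be continuous. Darni\`ere \cite{Dar} triangulated semialgebraic sets over $p$-adically closed fields up to homeomorphism, and Valette \cite{Val} constructed Lipschitz triangulations in real geometry. Closest to Theorem~\ref{tri} is the work of Halupczok \cite{Hal}. He showed that definable families are risometrically trivial on the fibers of an $\RV$-valued map, and described recursively the isometry types of definable $p$-adic sets for large $p$. His t-stratifications are our main tool. Theorem~\ref{alg} is a global, metric, non-Archimedean analogue of Mostowski's theorem that analytic germs are homeomorphic to algebraic ones (\cite{Mos}; see \cite{BPR} for functions). Those proofs use Artin approximation, which is not available in our setting.

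We do not treat mixed characteristic in general. Our uniqueness result concerns risometries only, not arbitrary isometries or homeomorphisms.

\section{Preliminaries on valuations and Hensel minimality}

Let $\cO$ be the valuation ring. For $x\in K^n$, let $\lt(x)\in\RV^n$ be obtained from $\rv(x)$ by replacing the entries of norm $<|x|$ by $0$. Thus $\lt(x)=\lt(x')$ if and only if $x=x'$ or $|x-x'|<|x|$. For $J\subset\{1,\dots,n\}$ we write $x_J=\pi_J(x)$ for the coordinate projection. A \emph{ball} is $K^n$, or an open or closed ball of non-zero radius.

A map $h$ is a \emph{contraction} if $|h(x)-h(x')|<|x-x'|$ for $x\ne x'$. Since non-zero integers have norm $1$, balls and the class of contractions are closed under finite averages.

A bijection $\varphi$ is a risometry if and only if $\varphi-\id$ is a contraction, that is, if and only if $\varphi$ preserves $\lt(x-x')$. A risometry between balls therefore maps $z+\lt^{-1}(\xi)$ onto $\varphi(z)+\lt^{-1}(\xi)$. Risometries of pairwise disjoint balls onto themselves, extended by the identity, glue to a risometry of $K^n$. We say that $\varphi$ goes \emph{from $\chi$ to $\chi'$} if $\chi=\chi'\circ\varphi$, and then call $\chi$ and $\chi'$ \emph{risometric}.

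We write $\acl$ for algebraic closure in the field sort. We use the following facts from \cite{CHR}: see Sections 2.4--2.6, 4.1, 5.1 and 5.3 for (H1), Corollary~2.6.6 and Lemma~2.8.5 for (H2), Theorem~5.7.3 for (H3), and Section~2.7 for (H4).

\begin{itemize}
\item[(H1)] Constants from $K\cup\RV$ and predicates on $\RV$ preserve 1-h-minimality. The operator $\acl$ has the exchange property and is not enlarged by parameters from $\RV$. The dimension of an $A$-definable set is the largest $\acl$-dimension over $A$ of its points in elementary extensions. The finite members of a definable family of subsets of $K^n$ have bounded size. A definable set $Y\subset K^n$ has finitely many isolated points, and a definable function on $Y$ is continuous outside a subset of smaller dimension.
\item[(H2)] If $A\subset K$ and $g:K\to K$ is $(A\cup\RV)$-definable, there is a finite $A$-definable set $C$ such that $\rv(g(a))$ and $|g(a)-g(a')|/|a-a'|$ are constant on each ball disjoint from $C$.
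\item[(H3)] If $W\subset K^n$ and $E\subset W\times\RV^m$ are 0-definable, there is a 0-definable coloring of $W$ whose value at $w$ determines the fiber $E_w$.
\item[(H4)] Every definable chain of balls has non-empty intersection, and $K$ is Henselian.
\end{itemize}

The next theorem is due to Halupczok \cite{Hal}. In this generality it is \cite[Theorem~5.5.3]{CHR}.

\begin{theorem}\label{tstrat}
For every 0-definable coloring $\chi$ of $K^n$ there is a 0-definable partition $K^n=S_0\cup\dots\cup S_n$, with $\dim S_j\le j$, having the following property. If a ball $B$ is disjoint from $S_{<j}=S_0\cup\dots\cup S_{j-1}$, there are a definable risometry $\varphi$ of $B$ and a $j$-dimensional subspace $\widetilde V\subset K^n$ such that $\chi\circ\varphi$ and the sets $\varphi^{-1}(S_i)$ are invariant, within $B$, under translation by $\widetilde V$.
\end{theorem}

Such a partition is a \emph{t-stratification reflecting} $\chi$. We always give the origin its own color, so that the finite set $S_0$ is non-empty. Once the partition is chosen, we let $\chi$ record the index of the stratum as well. The following results are needed only in Section~7.

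\begin{theorem}[\cite{BH0}; {\cite[Riso-Equivalence Theorem, Section~3.1]{BH}}]\label{ret}
Every 1-h-minimal field of equicharacteristic zero has a spherically complete elementary extension. For a 0-definable family $(\chi_q)$ of colorings of $K^n$, there is a 0-definable relation on the parameters which, in every spherically complete model, holds for $(q,q')$ exactly when $\chi_q$ and $\chi_{q'}$ are risometric.
\end{theorem}

Subspaces of $k^n$ are coded by tuples from $\RV$, through their echelon bases. So are subsets of $\RV^m$ of bounded size: group the elements $\xi$ by their tuples of norms, and for each group take the coefficients of $\prod_\xi(1+\sum_i\xi_iU_i)$. We may therefore use such objects as colors.

\begin{lemma}\label{onto}
Let the balls $D,D'\subset K^d$ be translates of each other, let $M\in GL_d(\cO)$, and let $\psi:D\to D'$ be such that $\psi-M$ is a contraction. If $\psi$ is definable or $K$ is spherically complete, then $\psi$ is onto.
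\end{lemma}

\begin{proof}
For $b\in D'$, the map $g(t)=t+M^{-1}(b-\psi(t))$ is a contraction of $D$ into itself. Suppose it has no fixed point. Since $|t-t'|\le\max\{|t-g(t)|,|t'-g(t')|\}$, the closed balls with center $t$ and radius $|t-g(t)|$ form a chain. A common point $z$ lies in the ball attached to $g(z)$, whence $|z-g(z)|\le|g(z)-g(g(z))|$. This is absurd.
\end{proof}

For finite sets $\lambda,\lambda'$ of non-zero leading terms, let $\delta_0(\lambda,\lambda')$ be the largest norm of an element of their symmetric difference, and $0$ if they are equal. This is an ultrametric. The \emph{label} of a point $a$ in a finite set $F\subset K^n$ is
$$ \lambda_F(a)=\{\lt(a-c):\ c\in F\setminus\{a\}\}. $$

\begin{lemma}\label{label}
For $a,b\in F$ we have $\delta_0(\lambda_F(a),\lambda_F(b))=|a-b|$.
\end{lemma}

\begin{proof}
Let $\gamma=|a-b|>0$. The two labels have the same elements of norm $>\gamma$. The elements of norm $\gamma$ in $\lambda_F(a)$, together with $0$, form the image of $\{a-c:c\in F,\ |a-c|\le\gamma\}$ in the $k$-vector space $\{|x|\le\gamma\}/\{|x|<\gamma\}$. The corresponding set for $b$ is a translate of this one by a non-zero vector. In characteristic zero, a finite non-empty set differs from all such translates.
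\end{proof}

An open ball $Q\subset K^s$ is \emph{generic over} $A\subset K$ if all its points have dimension $s$ over $A$.

\begin{lemma}\label{slow}
Let $Q$ be generic over $A$, of radius $\rho$. Every $(A\cup\RV)$-definable set either contains $Q$ or misses it. Every $(A\cup\RV)$-definable map $g:K^s\to K^m$ satisfies
$$ |g(t)-g(t')|\le|g(t)|\cdot|t-t'|/\rho\quad\text{for } t,t'\in Q. $$
\end{lemma}

\begin{proof}
We change one coordinate at a time. It ranges over an open ball of radius $\rho$ with no point algebraic over $A$ and the other coordinates. By (H2), each component $g_l$ has constant leading term there, and $|g_l(a)-g_l(a')|=\mu|a-a'|$ for a constant $\mu$. If $g_l\neq0$, then $\mu|a-a'|<|g_l|$ whenever $|a-a'|<\rho$, so $\mu\rho\le|g_l|$. For the first assertion, take a characteristic function.
\end{proof}

\section{Sheets and stacks}

This section recasts ideas from \cite[Sections 2 and 3]{Hal} in the form we need.

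The \emph{direction} of $x\in K^n\setminus\{0\}$ is the line in $k^n$ spanned by the residue of $x/c$, where $|c|=|x|$. Let $V\subset k^n$ be a subspace. A set $J$ of indices is \emph{adapted} to $V$ if $\pi_J:V\to k^J$ is bijective. We denote the lexicographically first such set by $J(V)$.

A \emph{$V$-sheet} of a ball $B$ is a definable set $\Sigma\subset B$ such that the differences of distinct points of $\Sigma$ have their directions in $V$, and $\pi_J(\Sigma)=\pi_J(B)$ for some adapted $J$. Two $V$-sheets $\Sigma,\Sigma'$ are \emph{parallel} if, for some subspace $\widetilde V\subset K^n$ with reduction $V$ and some $e\notin\widetilde V$,
$$ \lt(x-x')\in\lt(e+\widetilde V)\quad\text{for all } x\in\Sigma,\ x'\in\Sigma'. $$
A \emph{stack of direction $V$} in $B$ is a non-empty finite union of pairwise parallel $V$-sheets.

\begin{lemma}\label{sheet}
Let $J$ be any set adapted to $V$. Let $\Lambda:K^J\to K^n$ be a linear section of $\pi_J$, defined over $\cO$, whose reduction has image $V$.
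\begin{enumerate}
\item The $V$-sheets of $B$ are the images of the definable sections $\sigma:\pi_J(B)\to B$ of $\pi_J$ for which $\sigma-\Lambda$ is a contraction. Such a section is isometric, and
\begin{equation}\label{dist}
|x-\sigma(t)|=\max\{|x-\sigma(x_J)|,\ |x_J-t|\}\quad\text{for } x\in B,\ t\in\pi_J(B).
\end{equation}
\item Two sheets, with sections $\sigma$ and $\sigma'$, are parallel if and only if $\lt(\sigma-\sigma')$ is a non-zero constant.
\item A definable risometry between balls takes $V$-sheets to $V$-sheets. It preserves parallelism and the constant in (2).
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $w\neq0$ has its direction in $V$ if and only if $|w-\Lambda w_J|<|w_J|$. This gives the description in (1) for the set $J$ occurring in the definition of the sheet. For another adapted set $J'$, the map $\pi_{J'}\circ\sigma$ is onto $\pi_{J'}(B)$ by Lemma~\ref{onto}. Formula \eqref{dist} follows from $|\sigma(x_J)-\sigma(t)|=|x_J-t|\le|x-\sigma(t)|$.

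Suppose that $\lt(\sigma-\sigma')=\lt(e)\ne0$, where $e_J=0$. Then
$$ \lt(\sigma(t)-\sigma'(t'))=\lt(e+\Lambda(t-t')), $$
so the sheets are parallel. Conversely, let them be parallel, and let $P$ be the projection onto $\ker\pi_J$ along $\widetilde V$. It is defined over $\cO$ and fixes $\sigma(t)-\sigma'(t)$. Hence $\lt(\sigma(t)-\sigma'(t))=\lt(Pe)$. This proves (2).

Finally, a definable risometry $\varphi$ preserves the leading terms of differences, and $\pi_J\circ\varphi\circ\sigma$ is onto by Lemma~\ref{onto}. The same $e$ and $\widetilde V$ thus serve for the image sheets, which gives (3).
\end{proof}

By (1), the average of finitely many $V$-sheets, formed with their sections, is a $V$-sheet. By \eqref{dist}, the sheets of a stack are open in it. This has the following consequence.

\begin{remark}\label{tangent}
Suppose that $Z\cap B$ is a stack of direction $V$, and that $Z$ contains a $U$-sheet of some ball passing through a point of $B$. Then $U\subset V$. Indeed, every line in $U$ is the direction of arbitrarily short differences in that sheet, starting from that point.
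\end{remark}

In particular, a stack determines its direction. Let $\sigma_a$ be the sections of its sheets for $J=J(V)$. The label $\lambda_a$ of $\sigma_a(t)$ in the fiber of the stack over $t$ does not depend on $t$, and it distinguishes the sheets by Lemma~\ref{label}. So the direction and the sheets of a stack are uniformly definable from the stack.

The \emph{type} of the stack consists of $V$ and the set of triples $(\lambda_a,\lambda_b,\lt(\sigma_a-\sigma_b))$. If a coloring constant on each sheet is given, the type also records the color belonging to each label. Definable risometries preserve types and labels.

\begin{lemma}\label{match}
If two stacks in $B$ have the same type, there is a risometry of $B$, uniformly definable from $B$ and the two stacks, which maps each sheet of the first onto the sheet of the second with the same label.
\end{lemma}

\begin{proof}
Let $\sigma_a$ and $\sigma'_a$ be the sections, and let $Y$ be the first stack. Put $h(\sigma_a(t))=\sigma'_a(t)-\sigma_a(t)$. By Lemma~\ref{sheet} and the equality of types, $h$ is a contraction on $Y$. For $x\in B$, let $H(x)$ be the average of $h(\sigma_a(x_J))$ over the sheets $a$ nearest to $x$. Then $H$ extends $h$.

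If $|x-x'|<\mathrm{dist}(x,Y)$, then $x$ and $x'$ have the same nearest sheets. Otherwise, all points of $Y$ used for $x$ or for $x'$ lie within distance $|x-x'|$ of one another. In both cases $|H(x)-H(x')|<|x-x'|$ for $x\ne x'$. By Lemma~\ref{onto}, $\id+H$ is the required risometry.
\end{proof}

\begin{lemma}\label{strata}
Let $(S_i)$ be a t-stratification reflecting $\chi$.
\begin{enumerate}
\item If a ball $B$ misses $S_{<j}$, there is a $j$-dimensional subspace $V$ such that $B$ is a union of $V$-sheets on which $\chi$ is constant. The definable risometries of $B$ preserving $\chi$ can move any point of such a sheet to any other. A definable union of fibers of $\chi$ of dimension $\le j$, such as $S_j$, either misses $B$ or meets it in a stack formed by these sheets.
\item For $j\ge1$, every point of $K^n$ has a nearest point in $S_{<j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After composing with the risometry of Theorem~\ref{tstrat}, assertion (1) holds with the affine sheets $(a+\widetilde V)\cap B$. Now apply Lemma~\ref{sheet}(3).

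Assertion (2) is clear for $j=1$. Assume it for $j$, and let $x\notin S_{<j}$. Let $B$ be the open ball around $x$ of radius $\mathrm{dist}(x,S_{<j})$. Then $S_j\cap B$ is empty or a stack, and the distance to a stack is attained by \eqref{dist}. This gives (2) for $j+1$.
\end{proof}

Consequently, the complement of $S_{<j}$ is partitioned into maximal balls. Each is open and has the form $z+\lt^{-1}(\xi)$ with $z\in S_{<j}$. The last lemma of this section is a version of \cite[Proposition~3.19]{Hal}.

\begin{lemma}\label{rigid}
Let $\chi$ be an $A$-definable coloring which records a t-stratification $(S_i)$ reflecting it. Let $\chi'$ be an $A$-definable coloring of an $A$-definable ball $B$. If there is a definable risometry from $\chi|B$ to $\chi'$, then there is an $A$-definable one.
\end{lemma}

\begin{proof}
The coloring $\chi'$ records strata $S_i'$ of $B$, and Lemma~\ref{strata} carries over to them. For $j=0,\dots,n+1$ we construct $A$-definable risometries $\Psi_j$ of $B$ with two properties:
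\begin{itemize}
\item $\Psi_j$ maps $S_{<j}\cap B$ onto $S'_{<j}$, preserving colors;
\item for every maximal ball $\beta\subset B$ disjoint from $S_{<j}$, there is a definable risometry $\Theta_\beta$ from $\chi|\beta$ to $\chi'|\Psi_j(\beta)$.
\end{itemize}
We start with $\Psi_0=\id$. Given $\Psi_j$, the sets $\Psi_j(S_j\cap\beta)$ and $S'_j\cap\Psi_j(\beta)$ are both empty or are colored stacks of the same type. Lemma~\ref{match}, applied in all these balls, corrects $\Psi_j$ to a map $\Psi_{j+1}$ with the first property.

A new maximal ball inside $\beta$ has the form $\beta_1=z+\lt^{-1}(\xi)$ with $z\in S_j\cap\beta$. The points $\Theta_\beta(z)$ and $\Psi_{j+1}(z)$ lie on sheets with the same label, hence on the same sheet. By Lemma~\ref{strata}(1), we can change $\Theta_\beta$ so that they coincide. Then $\Theta_\beta(\beta_1)=\Psi_{j+1}(\beta_1)$, which gives the second property. The map $\Psi_{n+1}$ is as required.
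\end{proof}

\section{Proof of the triangulation theorem}

We split off one coordinate at a time.

\begin{proposition}\label{step}
Let $X$ and $\chi$ be as in Theorem~\ref{tri}, with $d\ge1$. There are 0-definable maps $r:X\to K^n$, $y:X\to K$, and a 0-definable map $\ell$ assigning to each point of $X$ a set of non-zero leading terms of bounded size, such that:
\begin{enumerate}
\item[(a)] $\dim r(X)<d$;
\item[(b)] $|x-x'|=\max\{|r(x)-r(x')|,\ |y(x)-y(x')|,\ \delta_0(\ell(x),\ell(x'))\}$ for all $x,x'\in X$;
\item[(c)] if $x\in X$ and $\rv(u)=\rv(y(x))$, there is $x'\in X$ with $y(x')=u$ at which $r$, $\ell$ and $\chi$ take the same values as at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $K$ saturated. Take a t-stratification reflecting $X$ and $\chi$, and put $C=S_{<d}$. On $X\cap C$, set $r(x)=x$ and $y(x)=0$.

Let $B$ be a maximal ball disjoint from $C$ and meeting $X$. Let $\rho$ be its radius, and $B^+$ the closed ball of radius $\rho$ containing it. The set $X\cap B$ is a stack whose direction $V$ has dimension $d$. Let $j<d$ be least such that $S_j$ meets $B^+$. Then $S_j\cap B^+$ is a stack whose direction $U$ has dimension $j$. Moreover $U\subset V$, by Lemma~\ref{strata}(1) and Remark~\ref{tangent}.

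Choose $I$ adapted to $U$, then $J\supset I$ adapted to $V$, and then $i\in J\setminus I$, always making the first possible choice. Put $J'=J\setminus\{i\}$. Let $c:\pi_I(B^+)\to B^+$ be the average of the sections of the sheets of $S_j\cap B^+$. For $x\in X\cap B$ define
$$ y(x)=x_i-c_i(x_I). $$
Since $c$ is isometric and $I\subset J'$, the map $x\mapsto(x_{J'},y(x))$ takes each sheet of $X\cap B$ isometrically onto $\pi_{J'}(B)\times D$. Here $D$ is an open ball of radius $\rho$ contained in $\{|u|\le\rho\}$. There are two kinds of balls $B$.

\emph{First kind: $0\notin D$.} Then $|y|=\rho$. Let $r(x)$ have the coordinates of $x$ in $J'$ and those of $c(x_I)$ outside $J'$. This point lies in $B^+$.

\emph{Second kind: $0\in D$.} Let $r(x)$ be the point of the sheet of $x$ which has the same $J'$-coordinates and at which $y=0$.

In all cases
\begin{equation}\label{size}
|x-r(x)|=|y(x)|\le\mathrm{dist}(x,C).
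\end{equation}
Put $\ell(x)=\emptyset$ if $y(x)=0$, and otherwise
$$ \ell(x)=\{\lt(x-r(x))\}\cup\{\lt(x-z):\ z\in X,\ z_J=x_J,\ 0<|x-z|<|y(x)|\}. $$
All these maps are 0-definable, and the size of $\ell(x)$ is bounded by (H1).

\vspace{1ex}

To prove (a), note that $c(x_I)$ is an average of isolated points of the fiber of $S_j$ over $x_I$. It is therefore algebraic over $x_I$. For a ball of the second kind, $r(x)$ is an isolated point of the fiber of $X$ over $r(x)_J=(x_{J'},c_i(x_I))$. So for either kind, $r(x)$ is algebraic over the $d-1$ coordinates $x_{J'}$. As $\dim C<d$, assertion (a) follows.

Next let $x,x'\in X\cap B$. Let $x''$ be the point on the sheet of $x$ with $x''_J=x'_J$, and put $\varepsilon=|x'-x''|$. By \eqref{dist} and the definition of $r$,
\begin{gather}
|x-x'|=\max\{|x_{J'}-x'_{J'}|,\ |y(x)-y(x')|,\ \varepsilon\},\label{inball}\\
|x_{J'}-x'_{J'}|\le|r(x)-r(x')|\le\max\{|x_{J'}-x'_{J'}|,\ \varepsilon\}.\label{rlip}
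\end{gather}

We now prove (b) for arbitrary $x\ne x'$ in $X$. We may assume that $\mu:=|y(x)|\ge|y(x')|$.

\emph{Case 1: $|x-x'|\ge\mu$.} By \eqref{size}, no term on the right of (b) exceeds $|x-x'|$. Suppose that the first term is smaller. Then the vectors $x-r(x)$ and $x'-r(x')$, which have norm at most $\mu$, are at distance $|x-x'|$. Hence $|x-x'|=\mu$, and their leading terms differ. Thus $\lt(x-r(x))$ has norm $\mu$ and lies in $\ell(x)\setminus\ell(x')$. The third term then equals $\mu$.

\emph{Case 2: $|x-x'|<\mu$.} By \eqref{size}, the points lie in one ball $B$. By \eqref{inball} and \eqref{rlip}, we have $|y(x')|=\mu$ and $\lt(x-r(x))=\lt(x'-r(x'))$. Let
$$ F=\{z\in X:\ z_J=x'_J,\ |z-x'|<\mu\}. $$
The remaining elements of $\ell(x')$ form $\lambda_F(x')$. Since the sheets are parallel, the remaining elements of $\ell(x)$ form $\lambda_F(x'')$. Lemma~\ref{label} gives $\delta_0(\ell(x),\ell(x'))=\varepsilon$, and (b) follows from \eqref{inball} and \eqref{rlip}.

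Finally, (c) is trivial if $y(x)=0$. Otherwise $u\in D$, and we take $x'$ on the sheet of $x$ with $x'_{J'}=x_{J'}$ and $y(x')=u$. The values of $r$ and $\chi$ do not change. Neither does that of $\ell$, by Case~2 with $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri}]
We use induction on $d$. For $d=0$, take for $R$ the set of labels of the finite set $X$, with the metric $\delta_0$.

For $d\geq1$, apply Proposition~\ref{step} and put $W=r(X)$. By (H3), there is a 0-definable coloring $\chi_W$ of $W$ whose value at $w$ determines
$$ E_w=\{(\rv(y(x)),\ell(x),\chi(x)):\ x\in X,\ r(x)=w\}. $$
By induction there is an isometry $(y_W,\omega_W):W\to\LL R_W$ which makes $\chi_W$ constant on boxes. Put
$$ \omega(x)=\big(\omega_W(r(x)),\ \rv(y(x)),\ \ell(x)\big),\qquad R=\omega(X),\qquad p(\xi,\eta,\lambda)=(p_W(\xi),\eta). $$
Let $\delta$ be the maximum of three distances: $\delta_W$ on the first entries, $\delta_0$ on the last entries, and, on the middle entries, $\max\{|\eta|,|\eta'|\}$ if $\eta\neq\eta'$ and $0$ otherwise. This last distance never exceeds $|y(x)-y(x')|$. By (b), the map
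$$ x\longmapsto\big((y_W(r(x)),y(x)),\ \omega(x)\big) $$
is an isometric embedding of $X$ in $\LL R$.

Consider a point in the same box as the image of $x$. It is given by some $w\in W$ with $\omega_W(w)=\omega_W(r(x))$ and some $u$ with $\rv(u)=\rv(y(x))$. Since $E_w=E_{r(x)}$, property (c) provides $x'$ with $r(x')=w$, $y(x')=u$, $\ell(x')=\ell(x)$ and $\chi(x')=\chi(x)$. So the map is onto, and $\chi$ is constant on boxes.

Each fiber of the resulting map $X\to K^d$ injects definably into $R$, and is thus finite by (H1). Hence $p$ is finite-to-one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
We keep the notation of the proof of Proposition~\ref{step}. Call two sheets in balls of the first kind \emph{equivalent} if their balls have the same $B^+$, $J$, $i$ and $\pi_J(B)$. The sheets of a class contribute distinct isolated points to a fiber of $\pi_J|X$, so the classes have bounded size. The labels of these points, within the finite set they form, are constant along the sheets. By finite choice we can therefore number the sheets of each class 0-definably.

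For $x\notin C$, let $\kappa(x)\in\{1,\dots,M\}$ encode $J$, $i$, the kind of the ball and, for the first kind, the number of the sheet. Put $\kappa=1$ on $X\cap C$. With $e_1,\dots,e_M$ the standard basis, we claim that
$$ h:X\to W\times K^M,\qquad h(x)=(r(x),\ y(x)\,e_{\kappa(x)}), $$
is a homeomorphism onto its image.

By (b), the maps $r$ and $y$ are continuous, and $\kappa$ is locally constant where $y\ne0$. So $h$ is continuous. It now suffices to show, for each $x$, that $|x-x'|\le|h(x)-h(x')|$ whenever the right side is small enough. If $y(x)=0$, this follows from \eqref{size}.

If $y(x)\neq0$, we may assume that $\kappa(x')=\kappa(x)$ and $|h(x)-h(x')|<|y(x)|$. For the first kind, $B^+$ is the closed ball of radius $|y(x)|$ around $r(x)$, and $x_J$ arises from $r(x)_J$ by adding $y(x)$ to the $i$-th coordinate. So the sheets of $x$ and $x'$ are equivalent, and hence equal. For the second kind, the points $r(x)$ and $r(x')$ of $X$ lie on one sheet as soon as they are close enough. Again $x$ and $x'$ lie on one sheet. The inequality follows from \eqref{inball} and \eqref{rlip} with $\varepsilon=0$.

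The point $x'$ constructed for (c) also satisfies $\kappa(x')=\kappa(x)$. We may thus repeat the induction in the proof of Theorem~\ref{tri}, with $\kappa$ included in $E_w$, and compose $h$ with the homeomorphism obtained for $W$. The induction starts by numbering the points of a finite set.
\end{proof}

\section{Applications of the triangulation theorem}

The first application is an analogue of Hardt's triviality theorem. It applies to any continuous definable map through its graph.

\begin{theorem}
Let $X\subset K^m\times K^n$ be 0-definable. There is a 0-definable coloring $\tau$ of $K^m$ with the following property. For each fiber $Y$ of $\tau$ and each $a\in Y$, there is a definable homeomorphism $Y\times X_a\to X\cap(Y\times K^n)$ over $Y$ which is an isometry on every fiber.
\end{theorem}

\begin{proof}
We may assume $K$ saturated. Theorem~\ref{tri} and compactness give a 0-definable family of isometries $g_a:\LL R_a\to X_a$. By (H3), choose $\tau$ so that $\tau(a)$ determines the complex $R_a$.

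Let $Z\subset K^m$ be 0-definable of dimension $e$. Call $a\in Z$ \emph{good} if, for every $q\in\LL R_a$, the map $b\mapsto g_b(q)$ on $Z\cap\tau^{-1}(\tau(a))$ is continuous at $a$. We show that every $a\in Z$ of dimension $e$ is good. If the non-zero field coordinates of $q$ are independent over $a$, then $a$ still has dimension $e$ over $q$, and continuity follows from (H1). Such points $q$ are dense in every box. Since all $g_b$ are isometries, the map attached to an arbitrary $q$ is uniformly approximated by maps continuous at $a$. So it is continuous at $a$.

The points of $Z$ which are not good therefore form a 0-definable set of smaller dimension. Starting from $Z=K^m$, iterating, and refining $\tau$ accordingly, we make $b\mapsto g_b(q)$ continuous on every fiber of $\tau$, for every $q$. Since the $g_b$ are isometries, the map $(b,q)\mapsto(b,g_b(q))$ and its inverse are then continuous.
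\end{proof}

\begin{corollary}
Assume (*), and let $f_1,\dots,f_s:X\to K$ be definable. There are a definable isometry $X\to\LL R$ and a finite definable partition of $R$ with the following property. Over each piece, each $f_j$ either vanishes or satisfies $|f_j|^N=|c\,y_1^{a_1}\cdots y_d^{a_d}|$, for some $c\in K^\times$ and integers $N>0$, $a_1,\dots,a_d$, the vanishing coordinates being omitted.
\end{corollary}

\begin{proof}
Triangulate the coloring $(\rv(f_j))_j$. As $p$ is finite-to-one, $|f_j|$ is algebraic over $\rv(y)$ and parameters from $K$. By orthogonality of the residue field and the value group \cite[Section~2]{Now}, it is then definable in the pure value group from $|K^\times|$ and the $|y_i|$. Functions definable in ordered abelian groups are piecewise linear \cite[Corollary~1.10]{CH}. We conclude by compactness.
\end{proof}

An $\RV$-complex is described by finitely many definable subsets of powers of $\RV$. Theorem~\ref{tri} thus gives the following, which applies to all subanalytic sets over $\mathbb{Q}((t))$.

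\begin{corollary}
If (*) holds and $\RV$ is countable, there are only countably many definable sets up to definable isometry. \qed
\end{corollary}

\begin{corollary}
For every formula of the plain language there is $p_0$ such that, in every non-Archimedean local field of residue characteristic $>p_0$, the set it defines has semialgebraic triangulations as in Theorems~\ref{tri} and~\ref{top}.
\end{corollary}

\begin{proof}
In a local field, $\RV\setminus\{0\}\cong\mathbb{F}_q^\times\times\mathbb{Z}$ carries a semialgebraic linear order. With this order named, an ultraproduct of counterexamples with residue characteristics tending to infinity is 1-h-minimal. The two theorems and \L{}o\'s's theorem give a contradiction.
\end{proof}

\section{Proof of the algebraization theorem}

The following lemma is essentially contained in \cite{SV}. We include a proof because we allow parameters.

\begin{lemma}\label{eff}
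If $k$ is algebraically bounded, then $K$ is effective in the plain language.
\end{lemma}

\begin{proof}
Let $K^*$ be a highly saturated extension, with residue field $k^*$. Let $E\supset K$ be a small relatively algebraically closed subfield. By Hensel's lemma, its residue field $k_E$ is relatively algebraically closed in $k^*$. Let $\xi\neq0$ in $\RV$ be algebraic over $E$; we show that $\xi\in\rv(E)$. By elimination of field quantifiers \cite{Bas}, $\xi$ is algebraic, within $\RV$, over a finite tuple $\eta$ from $\rv(E^\times)$.

By saturation there is a group retraction $\theta:\RV\setminus\{0\}\to k^{*\times}$. Any such $\theta$ makes $\RV$ definable in the disjoint union of the field $k^*$ and the ordered value group. By \cite[Corollary~1.10]{CH}, there are $N\geq1$ and $e\in E$ such that $b=\xi^N/\rv(e)$ lies in $k^*$. Add $\rv(e)$ to $\eta$. Choose $e_1,\dots,e_s\in E$ whose norms form a basis of the group generated by the norms of the entries of $\eta$. By algebraic boundedness, $b$ is algebraic over the field $k_E(\theta\rv(e_1),\dots,\theta\rv(e_s))$, for every $\theta$.

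By saturation, $k^*$ has elements with compatible systems of roots which are algebraically independent over any given small field. Multiplying $\theta$ by a suitable homomorphism defined on the value group, we can therefore make the $\theta\rv(e_i)$ algebraically independent over $k_E(b)$. Hence $b\in k_E$ and $\xi^N\in\rv(E)$. Hensel's lemma now gives $\xi\in\rv(E)$.
\end{proof}

We prove a relative form of Theorem~\ref{alg}.

\begin{theorem}\label{rel}
Let $\cL_0$ be a reduct of $\cL$ in which $K$ is 1-h-minimal and effective, and in which the same subsets of the powers of $\RV$ are definable. For every $\cL$-definable $X\subset K^n$ with an $\cL$-definable coloring $\chi$, there is an $\cL$-definable risometry $\Phi$ of $K^n$ such that $\Phi(X)$ and $\chi\circ\Phi^{-1}$ are $\cL_0$-definable.
\end{theorem}

\begin{proof}
Add the elements of $K$ as constants to both languages, and work in a monster model. Until the end of the proof, further parameters are always indicated.

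We use induction on $d=\dim X$, the case $d=0$ being trivial. Take a t-stratification $(S_i)$ reflecting $X$ and $\chi$, and put $C=S_{<d}$. Let $\cB$ be the family of maximal balls disjoint from $C$ and meeting $X$. For $B\in\cB$, let $D(B)$ be the type of the colored stack $X\cap B$.

By (H3), there is a coloring of $C$ which records the strata, the set $X\cap C$ with its colors, and, for $z\in C$, the set
$$ \{(\xi,D(B)):\ B=z+\lt^{-1}(\xi)\in\cB\}. $$
Apply the induction hypothesis to $C$ with this coloring, and move all the data by the resulting risometry. Types are preserved, and the two structures on $\RV$ agree. We may therefore assume that $S_0,\dots,S_{d-1}$, the colored set $X\cap C$, the family $\cB$ and the map $D$ are $\cL_0$-definable.

\begin{claim}\label{cl}
Every $B\in\cB$ contains a colored stack of type $D(B)$ which is $\cL_0$-definable over the code of $B$.
\end{claim}

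Being a stack of type $D(B)$ is an $\cL_0$-definable condition. Granting the claim, compactness provides an $\cL_0$-definable family of such stacks $X'_B$, $B\in\cB$. Lemma~\ref{match} gives a definable family of risometries of the balls $B$, taking $X\cap B$ to $X'_B$ and preserving colors. They glue to the required $\Phi$.

\vspace{1ex}

It remains to prove the claim. Fix $B\in\cB$, of radius $\rho$, and let $V$ be the direction of $X\cap B$. Let $B^+$, $S_j$ and $U\subset V$ be as in the proof of Proposition~\ref{step}. Write $\acl_0$ for algebraic closure in $\cL_0$.

Let $s$ be the least $\acl_0$-dimension of a point of $B$, and choose an $\cL_0$-definable set $Z$ of dimension $s$ meeting $B$. Define $s^+$ and $Z^+$ in the same way for $B^+$. Take an $\cL_0$-definable t-stratification reflecting $Z$, $Z^+$ and $S_j$. The ball $B$ misses its strata of index $<s$, and $B^+$ misses those of index $<s^+$. By Lemma~\ref{strata} and Remark~\ref{tangent}, the sets $Z\cap B$ and $Z^+\cap B^+$ are stacks whose directions $T$ and $T^+$ satisfy
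$$ T^+\subset T,\qquad T^+\subset U\subset V. $$
If $I$ is adapted to $T$, then $\pi_I(B)$ is generic in $\cL_0$. Indeed, over each of its points lies a point of $Z\cap B$ algebraic over it.

\vspace{1ex}

\emph{Step 1. We have $T\subset V$.} Choose $I^+\subset I$ adapted to $T^+$ and $T$ respectively, say with $I\setminus I^+=\{1,\dots,q\}$. It suffices to show that $T\cap\ker\pi_{I^+}\subset V$. Take $x\in Z\cap B$ and $z\in Z^+\cap B^+$ with $z_{I^+}=x_{I^+}$. Then $z$ is $\cL_0$-algebraic over $x_{I^+}$.

By genericity, for $i\le q$ the ball $Q_i=\pi_i(B)$ misses $\acl_0(z,x_1,\dots,x_{i-1})$. In particular $z_i\notin Q_i$. As $z\in B^+$, we get
$$ Q_i=z_i+\rv^{-1}(\xi_i),\qquad \xi_i=\rv(x_i-z_i). $$
By effectivity, $\xi_i$ is not $\cL_0$-algebraic over $z,x_1,\dots,x_{i-1}$.

Since $\cB$ and $D$ are $\cL_0$-definable, the assertion $T\subset V$ is unaffected if we move $x$ and $B$ by an $\cL_0$-automorphism fixing $z$. Doing so for $i=1,\dots,q$ in turn, we may assume that $\xi_i$ is not even $\cL$-algebraic over $z,x_1,\dots,x_{i-1}$. Then $Q_i$ misses the $\cL$-algebraic closure of these elements. By (H2) and descending induction on $i$, every set which is $\cL$-definable over $z$ and $\RV$, and contains $(x_1,\dots,x_q)$, contains $Q'=Q_1\times\dots\times Q_q$. So $Q'$ is generic over $z$ in $\cL$.

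Let $f:\pi_I(B)\to B$ be the average of the sections of $Z\cap B$. With $J=J(V)$, let $\sigma:\pi_J(B)\to B$ be the average of the sections of $X\cap B$. The ball $B$ is definable over $z$ and $\RV$. So the map
$$ h(u)=f(z_{I^+},u)-\sigma\big(f(z_{I^+},u)_J\big),\qquad u\in Q', $$
is $\cL$-definable over $z$ and $\RV$. Since $|h|<\rho$, it is a contraction by Lemma~\ref{slow}. The difference $f(z_{I^+},u)-f(z_{I^+},u')$ has norm $|u-u'|$, so it has the same direction as a difference of values of $\sigma$. That direction lies in $V$. Every line in $T\cap\ker\pi_{I^+}$ arises in this way, and Step~1 is complete.

\vspace{1ex}

\emph{Step 2. Lifting the type.} By Step~1, we can now choose $I$ adapted to $T$ with $I\subset J=J(V)$. Put $Q=\pi_I(B)$, and let $f:Q\to B$ be the average section of $Z\cap B$. The type $D(B)$ provides the matrix $\overline\Lambda$ of the inverse of $\pi_J|V$. It also provides a leading term $\xi_{ab}$ for every pair of distinct labels $a,b$.

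Let $\zeta$ run over the entries of $\overline\Lambda$ and of the $\xi_{ab}$. Since $B$ is the only member of $\cB$ containing $f(t)$, each $\zeta$ is $\cL_0$-algebraic over any $t\in Q$. By effectivity, there is an $\cL_0$-definable family of finite sets $E_t$ such that $E_t$ meets every $\rv^{-1}(\zeta)$ for one $t\in Q$. By Lemma~\ref{slow}, this then holds for all $t\in Q$. Let $G_\zeta(t)$ be the average of $E_t\cap\rv^{-1}(\zeta)$. By the same lemma,
\begin{equation}\label{G}
\rv(G_\zeta(t))=\zeta,\qquad |G_\zeta(t)-G_\zeta(t')|\le|\zeta|\cdot|t-t'|/\rho\qquad(t,t'\in Q).
\end{equation}
Lifting entrywise, we obtain vectors $G_{ab}(t)$ with leading terms $\xi_{ab}$, and a matrix $\Lambda(t)$ with reduction $\overline\Lambda$. For the rows of $\Lambda(t)$ indexed by $J$ we take the identity matrix.

\vspace{1ex}

\emph{Step 3. Construction of the stack.} For $u\in\pi_J(B)$ and $t=u_I$, put
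$$ \sigma'(u)=f(t)+\Lambda(t)\big(u-f(t)_J\big). $$
This is a section of $\pi_J$ with values in $B$. For $u'\ne u$, $t'=u'_I$ and $w=f(t)-f(t')$, we have
$$ \sigma'(u)-\sigma'(u')-\Lambda(t)(u-u')=\big(w-\Lambda(t)w_J\big)+\big(\Lambda(t)-\Lambda(t')\big)\big(u'-f(t')_J\big). $$
The first term has norm $<|u-u'|$ by Step~1. So does the second, by \eqref{G} and because $|u'-f(t')_J|<\rho$. Hence $\sigma'$ is the section of a $V$-sheet.

Identify the labels with the points of one fiber $F$ of $X\cap B$, so that $\xi_{ab}=\lt(a-b)$. The number $n_{ab}=\#\{c\in F:|c-a|\le|a-b|\}$ is determined by $D(B)$. Put
$$ g_a=\sum_{b\ne a}\frac{G_{ab}}{n_{ab}},\qquad \sigma'_a(u)=\sigma'(u)+g_a(u_I). $$
The map $g_a$ has norm $<\rho$ and vanishing $J$-coordinates, and it is a contraction by \eqref{G}. So $\sigma'_a$ is the section of a $V$-sheet.

Let $\gamma=|a-a'|>0$. In $g_a-g_{a'}$, the terms with $|a-b|>\gamma$ cancel exactly. Hence, modulo vectors of norm $<\gamma$,
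$$ g_a-g_{a'}\equiv\sum_{|a-b|\le\gamma}\frac{(a-b)-(a'-b)}{n_{aa'}}=a-a'. $$
Thus the sections $\sigma'_a$, with the colors of their labels, form a stack of type $D(B)$. It was constructed in $\cL_0$ from $B$ alone. This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Assume (*). The plain structure on $K$ is 1-h-minimal \cite[Theorem~6.2.1]{CHR} and effective. Theorem~\ref{rel}, applied to $X=K^n$ and $\chi=(\rv(f_i))_i$, makes the maps $\rv\circ f_i\circ\Phi^{-1}$ semialgebraic. By effectivity, the value of such a map at $x$ has a lift algebraic over $K(x)$. The average of the conjugates of this lift is a lift definable over $K(x)$. Compactness gives the functions $g_i$.

Conversely, let $R\subset\RV^n$ be definable. Take for $f_1,\dots,f_n$ the coordinates, and for $f_0$ the characteristic function of $\rv^{-1}(R)$. Then
$$ R=\{\rv(g_1(x),\dots,g_n(x)):\ g_0(x)\ne0\} $$
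is semialgebraic.
\end{proof}

\section{Definability of risometries}

Until the end of the proof of Theorem~\ref{haupt} we assume its two hypotheses. We add the elements of the given field as constants. From now on, $K$ denotes an arbitrary spherically complete model of the resulting theory, and $A$ is a subset of $K$. Risometries need not be definable unless we say so.

\begin{lemma}\label{point}
An $A$-definable set which is a ball, or the union of a chain of balls, contains an $A$-definable point.
\end{lemma}

\begin{proof}
We may assume $n=1$. By averaging conjugates, it suffices to find a point of $\acl(A)$. Apply (H2) to the characteristic function, with $C\neq\emptyset$. Either the set meets $C$, or it equals $c+\rv^{-1}(\xi)$ with $c\in C$ and $\xi$ algebraic over $A$. In the latter case, use effectivity.
\end{proof}

\begin{lemma}\label{slice}
Let $\pr$ be a 1-Lipschitz affine projection onto an affine subspace $H$ which meets a ball $B$. Let $\chi,\chi'$ be maps on $B$.
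\begin{enumerate}
\item If $\varphi$ is a risometry of $B$ from $\chi$ to $\chi'$, and $\chi'=\chi'\circ\pr$, then $\pr\circ\varphi$ is a risometry of $H\cap B$ from $\chi|H$ to $\chi'|H$.
\item A risometry $\psi$ from $\chi|H$ to $\chi'|H$ extends to the risometry $\id+(\psi-\id)\circ\pr$ from $\chi\circ\pr$ to $\chi'\circ\pr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maps preserve colors and differ from the identity by contractions. They are onto by Lemma~\ref{onto}.
\end{proof}

Let $v$ be a vector of norm $1$. A coloring or a set is \emph{trivial along $v$} on a ball if some risometry of the ball makes it invariant under translation by $Kv$. Call $\Omega\subset K^n$ \emph{homogeneous} if the risometries of $K^n$ which preserve $\Omega$ act transitively on it. The next lemma is the only place where the hypothesis on subgroups is used.

\begin{lemma}\label{orbit}
A non-empty $A$-definable homogeneous set $\Omega\subset K^n$ contains an $A$-definable point.
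\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that $\Omega$ has more than one point. First, suppose that $\Omega$ meets a ball $\beta$ and infinitely many of its translates. One of those translates misses the stratum $S_0$ of a t-stratification reflecting $\Omega$. By homogeneity, $\Omega$ is then trivial on $\beta$ along some vector.

\emph{Case 1: the distances between points of $\Omega$ have a maximum $\gamma$.} By Lemma~\ref{point}, after an $A$-definable translation we have $\Omega\subset\{|x|\le\gamma\}$. Risometries of this ball act by translations on $\{|x|\le\gamma\}/\{|x|<\gamma\}\cong k^n$. So the image of $\Omega$ is a coset of a non-zero definable subgroup, and this subgroup is a subspace $V$. The coset has a unique element with vanishing $J(V)$-coordinates. That element is an $A$-definable open ball $\beta$, on which $\Omega$ is trivial along some vector. Replace $\Omega$ by the homogeneous set $\Omega\cap\beta$, and choose an $A$-definable point $z\in\beta$.

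\emph{Case 2: there is no maximum.} Fix $x\in\Omega$, and consider the closed balls around $x$ of radii $|x-x'|$, where $x'\in\Omega\setminus\{x\}$. Each has infinitely many translates meeting $\Omega$. Their union is $A$-definable, and so contains an $A$-definable point $z$.

In both cases there is an index $i$ with the following property. Every finite subset of $\Omega\cup\{z\}$ lies in a ball $\beta$, containing $z$ and meeting $\Omega$, on which $\Omega$ is trivial along a vector $v$ with $v_i=1$. Let $H=\{x:x_i=z_i\}$. For such a ball, let $\varphi$ be a risometry of $\beta$ such that $\varphi(\Omega\cap\beta)$ is invariant along $v$, and let $\pr$ be the projection onto $H$ along $v$. By Lemma~\ref{slice}, $\theta=\pr\circ\varphi$ is a risometry of $H\cap\beta$ taking $\Omega\cap H\cap\beta$ onto $\varphi(\Omega\cap\beta)\cap H$. Hence $\Omega\cap H\neq\emptyset$.

Given $x,x'\in\Omega\cap H$, choose $\beta$ containing both, and a risometry $g$ preserving $\Omega$ with $g(x)=x'$. Then $\theta'=\pr\circ\varphi\circ g$ has the same property as $\theta$. So $\theta^{-1}\circ\theta'$, extended by the identity, preserves $\Omega\cap H$ and sends $x$ to $x'$. Thus $\Omega\cap H$ is homogeneous in $H\cong K^{n-1}$, and the induction hypothesis applies.
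\end{proof}

\begin{lemma}\label{curve}
Let $\beta=\lt^{-1}(\xi)\subset K^n$, and suppose that $Q=\pi_1(\beta)$ misses $\acl(A)$. Then there is a set $A'\supset A$ such that $Q$ still misses $\acl(A')$, and $\pi_1$ has an $(A'\cup\RV)$-definable isometric section $f:Q\to\beta$.
\end{lemma}

\begin{proof}
Fix $t\in Q$ and start with $A'=A$. For $j=2,\dots,n$ in turn, if $Q_j=\pi_j(\beta)$ misses $\acl(A',t)$, adjoin a point $c\in Q_j$ to $A'$. This keeps $Q$ disjoint from the algebraic closure. Indeed, if $t'\in Q\cap\acl(A',c)$, then $c\in\acl(A',t')$ by exchange. By Lemma~\ref{slow}, $t$ and $t'$ have the same type over $A'\cup\RV$. Since $Q_j$ is definable over $\RV$, it would then meet $\acl(A',t)$.

In the end, $\beta$ has a point over $t$ which is algebraic over $A'\cup\{t\}$. By Lemma~\ref{label}, it equals $f(t)$ for an $(A'\cup\RV)$-definable map $f$. By Lemma~\ref{slow}, $f$ is a section on all of $Q$ with values in $\beta$. It is 1-Lipschitz by the same lemma, because $|f|$ equals the radius of $Q$.
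\end{proof}

\begin{proof}[Proof of Theorem~\ref{haupt}]
We prove the following by induction on $n$, for all $K$ and $A$ at once.

\vspace{1ex}

\emph{Let $\chi,\chi'$ be $A$-definable colorings of $K^n$, and let $B,B'$ be $A$-definable open balls or $K^n$. If $\chi|B$ and $\chi'|B'$ are risometric, then they are $A$-definably risometric.}

\vspace{1ex}

With $A=\emptyset$ this gives the theorem. The case $n=0$ is trivial. For $n\ge1$, choose $A$-definable t-stratifications $(S_i)$ and $(S'_i)$ reflecting $\chi$ and $\chi'$. In this proof the strata are not included in $\chi$ and $\chi'$, since the given risometry need not respect them. We use a second induction on
$$ N=\#(S_0\cap B)+\#(S'_0\cap B'). $$

\emph{Case 1: $N=0$.} By Lemma~\ref{point}, we may assume that $B=B'$ contains $0$. The lowest stratum of $(S_i)$ meeting $B$ meets it in a stack of non-zero $A$-definable direction. Choose an $A$-definable vector in this direction with some coordinate equal to $1$. By effectivity, lift it to an $A$-definable vector $v$ with $v_i=1$.

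Let $\widehat\chi$ be $\chi$ together with the index of the stratum. By Theorem~\ref{tstrat}, a definable risometry of $B$ makes $\widehat\chi$ invariant along a vector with the same residue as $v$. Composing with a linear map which reduces to the identity, we may take this vector to be $v$. Let $\pr$ be the projection along $v$ onto $\{x_i=0\}$. By Lemma~\ref{slice}, $\widehat\chi|B$ is definably risometric to $\widehat\chi\circ\pr$. By Lemma~\ref{rigid}, it is $A$-definably so.

We may therefore assume that $\chi$ is invariant along $v$ on $B$. Likewise, we may assume that $\chi'$ is invariant along an $A$-definable vector $v'$. If the residues of $v$ and $v'$ are proportional, we can take $v'=v$.

If they are not, choose an $A$-definable linear form over $\cO$ with value $0$ at $v$ and $1$ at $v'$. Let $H$ be its kernel, and $\pr'$ the projection onto $H$ along $v'$. By Lemma~\ref{slice}(1) and induction on $n$, the restrictions of $\chi$ and $\chi'$ to $H\cap B$ are $A$-definably risometric. By Lemma~\ref{slice}(2), $\chi'$ is $A$-definably risometric to $\chi\circ\pr'$, which is invariant along $v$.

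So in any event we may assume both colorings invariant along $v$. One more application of Lemma~\ref{slice} and of the induction on $n$, with the hyperplane $\{x_i=0\}$, finishes this case.

\vspace{1ex}

\emph{Case 2: $N>0$.} By symmetry, assume that $S_0\cap B$ is non-empty, and let $z$ be its average. Let $\Omega$ be the set of images of $z$ under all risometries from $\chi|B$ to $\chi'|B'$. It is homogeneous. It is also $A$-definable, by Theorem~\ref{ret} applied to colorings which mark a ball and a point. By Lemma~\ref{orbit}, it contains an $A$-definable point $z'$. After translations, we may assume $z=z'=0$ and $B=B'$.

Now $\chi(0)=\chi'(0)$, and $\chi|\beta$ is risometric to $\chi'|\beta$ for every ball $\beta=\lt^{-1}(\xi)\subset B$. By Theorem~\ref{ret}, this persists in spherically complete elementary extensions, and every type is realized in such an extension. By compactness and gluing, it therefore suffices to find, for each $\xi$, an $(A\cup\{\xi\})$-definable risometry from $\chi|\beta$ to $\chi'|\beta$.

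Suppose first that $\xi$ is algebraic over $A$. By effectivity and averaging, $\beta$ contains a point $c$ definable over $A\cup\{\xi\}$. The ball $\beta$ cannot contain all of $S_0\cap B$, whose average is $0$. So the induction on $N$ applies to $\beta$, over $A$ and $c$.

Otherwise some entry of $\xi$, say $\xi_1$, is not algebraic over $A$. Then $Q=\pi_1(\beta)=\rv^{-1}(\xi_1)$ misses $\acl(A)$. Take $A'$ and $f$ from Lemma~\ref{curve}, and an $(A'\cup\RV)$-definable t-stratification reflecting $\chi$ and $f(Q)$. Its finite stratum is algebraic over $A'$, and so misses $\beta$. Hence $\chi$ is trivial on $\beta$ along a vector whose direction is that of a difference of points of $f(Q)$. We may take the first coordinate of this vector to be $1$. Both $\chi|\beta$ and $\chi'|\beta$ are thus risometric to one coloring invariant along it. By Lemma~\ref{slice}(1),
\begin{equation}\label{fibers}
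\text{$\chi$ and $\chi'$ are risometric on $\beta\cap\{x_1=t\}$, for every $t\in\pi_1(\beta)$.}
\end{equation}

Let $Y$ be the union of all balls $\lt^{-1}(\eta)\subset B$ with $\eta_1\ne0$ which satisfy \eqref{fibers}. It is $A$-definable by Theorem~\ref{ret}, and it contains $\beta$. Color the hyperplane $\{x_1=t\}$ by $(\lt(x),\chi(x))$ on $Y$ and by one new color elsewhere. Do the same with $\chi'$. These two colorings are definable over $A\cup\{t\}$, and they are risometric by gluing. Induction on $n$ and compactness give an $A$-definable bijection $\Psi:Y\to Y$ which preserves $x_1$ and $\lt(x)$, satisfies $\chi=\chi'\circ\Psi$, and is a risometry on each fiber of $\pi_1$.

It remains to show that $h=\Psi-\id$ is a contraction on all of $\beta$. Its graph over $\beta$ lies in the ball $\beta\times(\beta-\beta)\subset K^{2n}$. Take an $(A'\cup\RV)$-definable t-stratification reflecting this graph and $f(Q)\times\{0\}$. Its finite stratum again misses the ball. By Lemma~\ref{strata}, both sets are unions of $V$-sheets for one line $V\subset k^n\times k^n$. The second set shows that $V$ is spanned by a vector $(\bar v,0)$ with $\bar v_1=1$.

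Let $x\ne x'$ be points of $\beta$. The sheet through $(x,h(x))$ contains a point $(x'',h(x''))$ with $x''_1=x'_1$. By the form of $V$,
$$ |x-x''|\le|x-x'|\quad\text{and}\quad|h(x)-h(x'')|<|x-x'|. $$
The points $x''$ and $x'$ lie in one fiber, at distance at most $|x-x'|$, so also $|h(x'')-h(x')|<|x-x'|$. Hence $\Psi|\beta$ is the required risometry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
Existence follows from Theorem~\ref{alg}. Two semialgebraic sets obtained from the same definable set are related by an $\cL$-definable risometry. They remain so in a spherically complete $\cL$-elementary extension. The plain structure on $K$ is effective. In algebraically closed fields of characteristic zero and in real closed fields, definable additive subgroups are subspaces. So Theorem~\ref{haupt} applies in the plain language.
\end{proof}

\begin{corollary}\label{rtsp}
Let $K$ be spherically complete and satisfy the hypotheses of Theorem~\ref{haupt}; for instance, let $K=\mathbb{C}((t^{\mathbb{Q}}))$. If some risometry of a ball $B$ makes a coloring $\chi$ invariant under translation by a subspace $\widetilde V$, then some definable risometry does so.
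\end{corollary}

\begin{proof}
Let $\pr$ be a 1-Lipschitz projection along $\widetilde V$ onto an affine subspace meeting $B$. By Lemma~\ref{slice}, $\chi$ is risometric on $B$ to the definable coloring $\chi\circ\pr$. Extend both by a new color outside $B$, and apply Theorem~\ref{haupt}.
\end{proof}

We end by showing that the hypothesis on subgroups cannot be dropped from Theorem~\ref{haupt}. A non-definability phenomenon of this sort first appeared in \cite[Example~3.15]{Hal}.

\begin{example}\label{ex}
Let $k=\mathbb{Q}((t))$, which is algebraically bounded \cite{Dries-ab}. The plain field $K=k((s))$, with the $s$-adic valuation, is spherically complete and effective. Let $\cO'$ be the ring of the composite valuation, with residue map $a\mapsto\bar a\in\mathbb{Q}$. This ring is definable, and $\mathbb{N}$ is definable in $\mathbb{Q}$ \cite{Rob}. So, for $\epsilon=0,1$, the set
$$ X_\epsilon=\{(a,sb):\ a,b\in\cO',\ \bar a\in\mathbb{N},\ \bar b=\epsilon\cdot2^{\bar a}\} $$
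is definable. Adding $s\,2^{\bar a}$ to the second coordinate whenever $a\in\cO'$ and $\bar a\in\mathbb{N}$ defines a risometry of $K^2$ which takes $X_0$ to $X_1$.

Suppose that a definable risometry did the same. The part of $X_0$ on the first axis meets every open ball of radius $1$ that meets $X_0$. Its image would be a one-dimensional definable subset of $X_1$ with the same property relative to $X_1$. Such a set lies on an algebraic curve. Write an equation of this curve in the coordinates $(a,b)$, normalize it and reduce it to $\mathbb{Q}$. We obtain a non-zero polynomial vanishing at all points $(m,2^m)$, $m\in\mathbb{N}$, which is impossible.
\end{example}

\end{document}
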